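\documentclass[12pt, a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{remar}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{A}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\MM}{\mathfrak{m}}
\title{Rigidity for supersingular representations of $\GL_2(F)$}
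\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $p>2$ and let $F\neq\Qp$ be a finite extension of $\Qp$. Let $\pi$ be an irreducible supersingular $\Fbar$-representation of $\SL_2(F)$ which satisfies the Casimir annihilation condition, as do those occurring in the cohomology of Shimura curves. We show that for every compact open subgroup $J$, however small, all proper $J$-subrepresentations of $\pi$ are finite dimensional, that $\pi|_J$ determines $\pi$, and that non-split extensions between such representations remain non-split on $J$. We deduce the corresponding statements for $\GL_2(F)$ and for Banach space representations. The proof rests on a dichotomy which holds for the supersingular representations of every simply connected isotropic simple $p$-adic group.
\end{abstract}

\section{Introduction}
\parindent0mm
\parskip5pt

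Let $F$ be a finite extension of $\Qp$ of degree $d$. This paper is concerned with smooth representations of $G:=\GL_2(F)$ and $S:=\SL_2(F)$ over $k:=\Fbar$. An irreducible admissible representation is called supersingular if no principal series has it as a subquotient. For $F\neq\Qp$ no classification of these is known, and the method of Breuil and Pa\v{s}k\=unas \cite{bp} produces them in abundance. The representations occurring in the cohomology of Shimura curves satisfy a further condition: the graded module of the dual is killed by a power of Sorgdrager's Casimir ideal. We call such representations \emph{holonomic}, see \S\ref{hol}.

\begin{thm}\label{A} Assume that $p>2$ and $F\neq \Qp$. Let $\pi$ and $\tau$ be holonomic representations of $S$, with $\pi$ irreducible and supersingular, and let $J$ be any compact open subgroup of $S$. Then:
\begin{itemize}
\item[(i)] every proper $J$-subrepresentation of $\pi$ is finite dimensional;
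\item[(ii)] $\Hom_J(\pi,\tau)=\Hom_S(\pi,\tau)$;
\item[(iii)] the restriction map $\Ext^1_S(\pi,\tau)\rightarrow\Ext^1_J(\pi,\tau)$ is injective.
\end{itemize}
If $\tau$ has no non-zero finite dimensional quotient, then (ii) and (iii) also hold with $\pi$ and $\tau$ interchanged.
\end{thm}

Thus the action of $S$ on $\pi$ can be recovered from the action of an arbitrarily small neighbourhood of the identity. So can the deformations of $\pi$, see Proposition \ref{artin}. For $G$ we obtain that an irreducible holonomic supersingular representation is determined, up to twist by a character, by its restriction to any open subgroup, see Corollary \ref{GL2}. This is in contrast with the constructions of \cite{bp}, in which the action of $\GL_2(\OO_F)$ is fixed first and the rest of the action is a matter of choice.

Nothing like (i) is true for $F=\Qp$. Pa\v{s}k\=unas \cite{ext} computes the extensions between supersingular representations of $\GL_2(\Qp)$ by writing such a representation as a sum of two infinite dimensional representations $M$ and $\Pi\centerdot M$ of the Iwahori subgroup, which meet in a plane, \cite[Thm.~1.2]{ext}. By (i), when $F\neq\Qp$ an irreducible holonomic supersingular representation of $S$ cannot be taken apart in this way, for any open subgroup.

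The closest earlier result known to us is due to Hu \cite[App.~A]{zhao}. He shows, under the same hypotheses, that the canonical diagram is the whole representation. This concerns one particular subspace, the analogue of $M$, and we come back to it in Remark \ref{hu}. Part (ii) should be compared with the results on restriction to a Borel subgroup in \cite{borel}, and to a smaller subgroup of it in \cite[\S2]{local}. The subgroups considered there are not compact.

We obtain Theorem \ref{A} from a result about general groups. For these, supersingular may be taken to mean supercuspidal, see \cite{ahhv}.

\begin{thm}\label{B} Let $p$ and $F$ be arbitrary, and let $\mathbf G$ be a simply connected, absolutely almost simple, isotropic group over $F$. Let $\pi$ be an irreducible admissible supersingular representation of $\mathbf G(F)$ of Gelfand--Kirillov dimension $\delta$. Then exactly one of the following holds:
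\begin{itemize}
\item[(a)] the restriction of $\pi$ to some compact open subgroup has a subquotient of Gelfand--Kirillov dimension $\delta-1$;
\item[(b)] for every compact open subgroup $J$, every proper $J$-subrepresentation of $\pi$ has Gelfand--Kirillov dimension at most $\delta-2$.
\end{itemize}
If $\pi$ and $\pi'$ both satisfy (b), with the same $\delta$, then every linear map $\pi\rightarrow\pi'$ which commutes with an open subgroup commutes with $\mathbf G(F)$.
\end{thm}

A theorem of Zhao \cite{zhao}, which builds on \cite{sor}, implies that the subquotients of a holonomic representation have Gelfand--Kirillov dimension $0$ or $d$. So (a) is excluded precisely when $d\ge 2$.

Let us describe how Theorem \ref{B} is proved. Assume that (a) fails and let $M$ be the dual of $\pi$. We work modulo Iwasawa modules of smaller dimension, where $M$ has finite length. This point of view is used for other purposes in \cite{timmins} and \cite{dllm}. As there are no subquotients of dimension $\delta-1$, morphisms in the quotient category extend, in the manner of Hartogs, to actual morphisms of a reflexive hull $M^\sharp$. We then consider the algebra of \emph{local endomorphisms}
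$$\EE:=\bigcup_J \End_J(M^\sharp).$$
For small $J$ the algebra $\End_J(M^\sharp)$ is a product of matrix algebras over $k$. The main point is that the size of the matrices cannot grow as $J$ shrinks, since a $p$-group which acts non-trivially on $\Mat_s(k)$ has non-semisimple invariants. So $\EE$ can only grow through its centre, which turns out to be the algebra of functions on a compact homogeneous space. If this space is not a point, then Mackey's imprimitivity argument shows that $\pi$ is a quotient of a parabolically induced representation.

The assumption $p>2$ is used only in Zhao's theorem and in passing from $S$ to $G$. There are two things that we do not achieve. We do not compute $\Ext^1_G(\pi,\pi)$, as is done in \cite{ext} for $F=\Qp$, or show that it is finite dimensional; part (iii) only reduces these questions to modules over an Iwasawa algebra. And we do not decide which case of Theorem \ref{B} holds for any group other than $\SL_2$.

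\section{Notation}\label{notation}

Until the end of \S\ref{imprim} the prime $p$ is arbitrary, $\mathbf G$ is as in Theorem \ref{B} and $S:=\mathbf G(F)$. Let $n$ be the dimension of $S$ as a Lie group over $\Qp$. The group $S$ is generated by the unipotent radicals of its parabolic subgroups, \cite[Thm.~7.6]{pr}. Such a radical is the union of conjugates of any of its open subgroups, so $S$ has no proper open normal subgroup. Hence:
\begin{equation}\label{trivial}
\begin{array}{c}\text{$S$ acts trivially on every smooth representation}\\ \text{which is finitely generated over the ring of coefficients.}\end{array}
\end{equation}

We fix a uniform open pro-$p$ subgroup $H$ of $S$. Unless we say otherwise, $J$ and $J'$ denote open subgroups of $H$. In proving Theorems \ref{A} and \ref{B} it is enough to consider these. Let $\Lambda(J):=k[[J]]$ and let $\MM_J$ be its maximal ideal. A \emph{$J$-module} is a finitely generated left $\Lambda(J)$-module, and $\Hom_J$ between $J$-modules denotes $\Lambda(J)$-linear maps. The functor $\pi\mapsto\pi^\vee:=\Hom_k(\pi,k)$ is an anti-equivalence between admissible representations of $J$ and $J$-modules. In particular, admissible representations are artinian.

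We recall some facts, for which see \cite[\S3]{ven} and \cite[\S3]{kohl}. The ring $\Lambda(J)$ is a noetherian Auslander regular domain of global dimension $n$. For a $J$-module $N$ set $E^j(N):=\Ext^j_{\Lambda(J)}(N,\Lambda(J))$, made into a left module by $g\mapsto g^{-1}$, and
$$\delta(N):=n-\min\{j: E^j(N)\neq0\},\qquad \delta(0):=-\infty.$$
This is the \emph{dimension} of $N$, and $\delta(\pi^\vee)$ is the Gelfand--Kirillov dimension of $\pi$. One has $\delta(N)\le 0$ if and only if $N$ is finite dimensional over $k$. In a short exact sequence the dimension of the middle term is the larger of the other two. Dimension is unchanged by restriction to, or induction from, an open subgroup.

Fix an integer $\delta\ge1$ and set $c:=n-\delta$. For a $J$-module $N$ with $\delta(N)\le\delta$ set $N^\sharp:=E^cE^c(N)$. There is a natural map $\eta_N:N\rightarrow N^\sharp$ with the following properties, see \cite[\S1]{bjork} and the references above.
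\begin{itemize}
\item[(H1)] The kernel of $\eta_N$ has dimension $<\delta$ and its cokernel has dimension $\le\delta-2$.
\item[(H2)] $N^\sharp$ has no non-zero submodule of dimension $<\delta$.
\item[(H3)] $N^\sharp$ and $\eta_N$ are compatible with restriction to open subgroups. If $N=\pi^\vee$ for an admissible representation $\pi$ of $S$, then $N^\sharp$ is the dual of an admissible representation $\pi^\sharp$ of $S$, and $\eta_N$ is $S$-equivariant.
\end{itemize}

\section{Modules with a gap}\label{gap}

\begin{defi} Let $\CC_J$ be the category of $J$-modules $N$ with $\delta(N)\le\delta$, such that for no open $J'\subseteq J$ does $N$ have a $J'$-subquotient of dimension $\delta-1$. We call $N$ \emph{small} if $\delta(N)\le\delta-2$. Let $\QQ_J$ be the quotient of $\CC_J$ by the Serre subcategory of small modules.
\end{defi}

The category $\CC_J$ is closed under subquotients and extensions, and an object of $\CC_J$ of dimension $<\delta$ is small. Restriction gives exact functors $\QQ_J\rightarrow\QQ_{J'}$, which do not kill any non-zero object. Every object of $\QQ_J$ has finite length. Indeed, after restricting to a uniform subgroup, the Hilbert--Samuel multiplicity in dimension $\delta$ is additive, and it is a positive integer on modules of dimension $\delta$.

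\begin{lem}\label{hartogs} If $N$ lies in $\CC_J$ then so does $N^\sharp$, and $\eta_N$ is an isomorphism in $\QQ_J$. For $N_1$, $N_2$ in $\CC_J$ the resulting map
$$\Hom_J(N_1^\sharp,N_2^\sharp)\rightarrow\Hom_{\QQ_J}(N_1,N_2)$$
is bijective.
\end{lem}
\begin{proof} The kernel of $\eta_N$ lies in $\CC_J$, so by (H1) both the kernel and the cokernel are small. This gives the first assertion. The functors $E^j$ vanish on small modules for $j\le c+1$. Hence, if $f$ has small kernel and cokernel, then $E^c(f)$ is an isomorphism, and so is $f^\sharp$. It follows that $N\mapsto N^\sharp$ factors through a functor from $\QQ_J$ to $J$-modules. If $\varphi\in\Hom_{\QQ_J}(N_1,N_2)$, then naturality of $\eta$ gives $\varphi^\sharp\circ\eta_{N_1}=\eta_{N_2}\circ\varphi$ in $\QQ_J$. So our map is surjective. An element of its kernel has small image, and is zero by (H2).
\end{proof}

The next lemma is our substitute for Quillen's lemma, compare \cite{aw}.

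\begin{lem}\label{schur} If $N$ is simple in $\QQ_J$ then $\End_{\QQ_J}(N)=k$.
\end{lem}
\begin{proof} By Lemma \ref{hartogs} the division algebra $\End_{\QQ_J}(N)$ acts on $N^\sharp$, and hence on $N^\sharp/\MM_JN^\sharp$. This space is finite dimensional, and non-zero by Nakayama's lemma. So the division algebra is finite dimensional over the algebraically closed field $k$.
\end{proof}

\begin{lem}\label{clifford} If $N$ is semisimple in $\QQ_J$ then it is semisimple in $\QQ_{J'}$ for every open $J'\subseteq J$.
\end{lem}
\begin{proof} We may assume that $N$ is simple. Since $J$ is pro-$p$, we may also assume that $J'$ is normal in $J$. Choose a $J'$-submodule $N'\subseteq N$ which is simple in $\QQ_{J'}$. Then $\sum_{g\in J/J'}gN'$ is semisimple in $\QQ_{J'}$. It is a $J$-submodule which is not small, so it has small quotient in $N$.
\end{proof}

\begin{lem}\label{bounded} Let $N_1$ and $N_2$ be duals of admissible representations of $S$, and suppose that they lie in $\CC_H$. Suppose that $\dim_k\Hom_{\QQ_J}(N_1,N_2)$ is bounded independently of $J$. Then, for all $J$, every $J$-linear map $N_1\rightarrow N_2^\sharp$ is $S$-equivariant. If $\eta_{N_2}$ is injective, the same is true of every $J$-linear map $N_1\rightarrow N_2$.
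\end{lem}
\begin{proof} By (H3) the group $S$ acts smoothly, by conjugation, on the union of the spaces $\Hom_J(N_1^\sharp,N_2^\sharp)$. The union is finite dimensional by Lemma \ref{hartogs}, so the action is trivial by \eqref{trivial}. Let $f:N_1\rightarrow N_2^\sharp$ be $J$-linear. By Lemma \ref{hartogs} there is $f'\in\Hom_J(N_1^\sharp,N_2^\sharp)$ such that $f-f'\circ\eta_{N_1}$ has small image. By (H2) we get $f=f'\circ\eta_{N_1}$, and this is $S$-equivariant. For the last assertion, compose with $\eta_{N_2}$.
\end{proof}

\section{Local endomorphisms}\label{locend}

In this section $\pi$ is an irreducible admissible representation of $S$ such that $M:=\pi^\vee$ has dimension $\delta$ and lies in $\CC_H$.

\begin{lem}\label{pure} The map $\eta_M$ is injective. The only $S$-equivariant idempotents in $\End_H(M^\sharp)$ are $0$ and $1$.
\end{lem}
\begin{proof} Since $\pi$ is irreducible, $M$ has no non-zero proper $S$-stable submodule. The kernel of $\eta_M$ is $S$-stable and small, and so it is zero. A non-zero $S$-stable submodule of $M^\sharp$ has dimension $\delta$ by (H2). By (H1) it meets $M$ non-trivially, and so it contains $M$. Hence two such submodules cannot be complementary.
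\end{proof}

\begin{lem}\label{semisimple} There is an open subgroup $J_0\subseteq H$ such that $M$ is semisimple in $\QQ_J$ for all $J\subseteq J_0$.
\end{lem}
\begin{proof} Choose an $H$-submodule $N\subseteq M$ which is simple in $\QQ_H$. For $g\in S$ the subspace $gN$ is a submodule over $H\cap gHg^{-1}$, and the $H$-submodule which it generates is the sum of finitely many translates $hgN$, $h\in H$. Hence $\sum_{g\in S}gN$ is a non-zero $S$-stable $H$-submodule, and so it equals $M$. Since $M$ is noetherian, $M=g_1N+\dots+g_mN$ for finitely many $g_i\in S$. Let $J_0$ be the intersection of $H$ with the groups $g_iHg_i^{-1}$. If $J\subseteq J_0$ then $N$ is semisimple in $\QQ_{g_i^{-1}Jg_i}$ by Lemma \ref{clifford}, and so $g_iN$ is semisimple in $\QQ_J$.
\end{proof}

Set $\EE_J:=\End_J(M^\sharp)$ and $\EE:=\bigcup_J\EE_J$. The group $S$ acts smoothly on the algebra $\EE$ by conjugation, and $\EE^J=\EE_J$. For $J\subseteq J_0$, Lemmas \ref{hartogs}, \ref{schur} and \ref{semisimple} give
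\begin{equation}\label{product}
\EE_J\cong\prod_i\Mat_{s_i}(k),
\end{equation}
where the $s_i$ are the multiplicities of the simple constituents of $M$ in $\QQ_J$. Let $\ZZ_J$ be the centre of $\EE_J$.

\begin{prop}\label{size} Let $J'\subseteq J\subseteq J_0$. Then $\ZZ_J\subseteq\ZZ_{J'}$, and the same integers $s_i$ occur in \eqref{product} for $J$ and for $J'$, possibly with different repetitions.
\end{prop}
\begin{proof} We may assume that $J'$ is normal of index $p$ in $J$. Let $g$ generate $J/J'$. Then $\EE_J$ is the algebra of $g$-invariants in $\EE_{J'}$, and $g$ permutes the simple factors of $\EE_{J'}$. Each orbit contributes a direct factor to $\EE_J$.

An orbit consisting of $p$ copies of $\Mat_s(k)$ contributes one copy of $\Mat_s(k)$, whose centre is central in $\EE_{J'}$.

Suppose that $g$ preserves a factor $\Mat_s(k)$. It acts on it as conjugation by a matrix $u$ such that $u^p$ is a scalar. After rescaling $u$ we may assume that $u^p=1$, so that $u-1$ is nilpotent. The contribution to $\EE_J$ is the centraliser of $u$. This is a semisimple algebra by \eqref{product}, and $u-1$ is a nilpotent element of its centre. Hence $u=1$, and the contribution is the whole factor.
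\end{proof}

\begin{cor}\label{omega} The centre $\ZZ$ of $\EE$ is the algebra $C^\infty(\Omega,k)$ of locally constant functions on $\Omega=S/P$, for a closed subgroup $P$ such that $S/P$ is compact. If $P=S$ then $M$ is simple in $\QQ_J$ for all $J$.
\end{cor}
\begin{proof} By Proposition \ref{size}, $\ZZ$ is the union of the $\ZZ_J$ for $J\subseteq J_0$. So it is spanned by idempotents, and $\ZZ=C^\infty(\Omega,k)$ for a profinite set $\Omega$. Since $S$ acts smoothly on $\ZZ$, it acts continuously on $\Omega$. The space $\ZZ^{J_0}=\ZZ_{J_0}$ is finite dimensional, so the compact group $J_0$ has finitely many orbits on $\Omega$. These are closed, and therefore open. So every $S$-orbit is open and closed. Its characteristic function is an $S$-equivariant idempotent, and Lemma \ref{pure} shows that there is only one orbit. If $P$ is the stabiliser of a point, then $S/P\rightarrow\Omega$ is a continuous bijection. It is a homeomorphism, as one sees on the compact open $J_0$-orbits.

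Suppose that $P=S$. Then for $J\subseteq J_0$ there is only one factor in \eqref{product}, and its size is independent of $J$ by Proposition \ref{size}. So $\EE$ is finite dimensional, and $S$ acts trivially on it by \eqref{trivial}. By Lemma \ref{pure} it has no non-trivial idempotents, and so $\EE=k$. Hence $M$ is simple in $\QQ_J$ for all $J\subseteq J_0$, and a fortiori for all $J$.
\end{proof}

\section{Imprimitivity}\label{imprim}

We keep the notation of \S\ref{locend} and examine the case $P\neq S$.

\begin{lem}\label{cocompact} Let $P$ be a proper closed subgroup of $S$ such that $S/P$ is compact. Then $P$ is discrete or is contained in a proper parabolic subgroup.
\end{lem}
\begin{proof} Let $\mathbf S:=\Res_{F/\Qp}\mathbf G$ and let $\mathbf P$ be the Zariski closure of $P$ in $\mathbf S$. If $\mathbf P=\mathbf S$ then $\Lie P$ is an ideal in the simple $\Qp$-Lie algebra $\Lie S$, and so $P$ is discrete or open. In the second case it has finite index and contains an open normal subgroup, which is impossible.

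Suppose that $\mathbf P\neq\mathbf S$. We claim that the identity component $\mathbf P^0$ is not reductive. Otherwise $\mathbf S/\mathbf P$ is affine. Its regular functions are bounded on the $S$-orbit of the base point $x$, since this orbit is compact. If $U$ is the unipotent radical of a parabolic subgroup and $f$ is a regular function, then $u\mapsto f(ux)$ is a bounded polynomial on $U$, and so it is constant. Hence every such $U$ fixes $x$, and so does $S$. This contradicts the Zariski density of $S$ in $\mathbf S$.

So $\mathbf P$ normalises a non-trivial connected unipotent $\Qp$-subgroup. By \cite[Prop.~3.1]{bt} it lies in a proper parabolic $\Qp$-subgroup of $\mathbf S$, and these correspond to the proper parabolic $F$-subgroups of $\mathbf G$.
\end{proof}

\begin{lem}\label{mackey} Let $Q$ be a closed subgroup of $S$ containing $P$. Then $\pi^\sharp\cong\Ind_Q^S\sigma$ for a non-zero admissible representation $\sigma$ of $Q$.
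\end{lem}
\begin{proof} The algebra $C^\infty(S/Q,k)\subseteq\ZZ$ acts on $M^\sharp$, and by transposition on $\pi^\sharp$, compatibly with the action of $S$. So $\pi^\sharp$ is the space of sections of an $S$-equivariant sheaf on the profinite set $S/Q$. Let $\sigma$ be its stalk at the base point, and let $v\mapsto\bar v$ be the projection onto it. The map $\pi^\sharp\rightarrow\Ind_Q^S\sigma$, $v\mapsto[g\mapsto\overline{gv}]$, is $S$-equivariant and linear over $C^\infty(S/Q,k)$. It is bijective on the stalk at the base point, hence on all stalks, and so it is an isomorphism; compare \cite[\S2]{bz}. Finally, $\sigma^{J\cap Q}$ embeds into $(\Ind_Q^S\sigma)^J$ for every $J$, so $\sigma$ is admissible.
\end{proof}

\begin{thm}\label{dichotomy} Let $\pi$ be an irreducible admissible representation of $S$ such that $\pi^\vee$ has dimension $\delta$ and lies in $\CC_H$. Then either $\pi^\vee$ is simple in $\QQ_J$ for all $J$, or $\pi$ is a quotient of a representation induced from an irreducible admissible representation of the Levi quotient of a proper parabolic subgroup.
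\end{thm}
\begin{proof} By Corollary \ref{omega} we may assume that $P\neq S$. Suppose that $P$ is discrete, and choose $J$ with $J\cap P=1$. Lemma \ref{mackey} with $Q=P$ shows that $C^\infty(J,k)$ is a direct summand of $\pi^\sharp|_J$. So $\Lambda(J)$ lies in $\CC_J$, and $\delta=n$. But for $1\neq g\in J$ the quotient $\Lambda(J)/\Lambda(J)(g-1)$ has dimension $n-1$. This is a contradiction.

By Lemma \ref{cocompact}, $P$ lies in a proper parabolic subgroup $Q=LU$. By Lemmas \ref{pure} and \ref{mackey} we have a surjection $\Ind_Q^S\sigma\twoheadrightarrow\pi$ with $\sigma$ admissible.

We claim that $U$ acts trivially on $\sigma$. Let $Q_0=L_0U_0$ be a compact open subgroup of $Q$, with $L_0\subset L$ and $U_0\subset U$. Choose $z$ in the centre of $L$ such that the groups $z^iU_0z^{-i}$, $i\ge0$, increase with union $U$. Then $z\sigma^{Q_0}\subseteq\sigma^{Q_0}$, and this is an equality since $\sigma^{Q_0}$ is finite dimensional. So $U$ fixes $\sigma^{Q_0}$. Since such $Q_0$ can be taken arbitrarily small, the claim follows.

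As $\sigma$ is artinian, there is a minimal subrepresentation $\sigma_1\subseteq\sigma$ such that $\Ind_Q^S\sigma_1$ has non-zero image in $\pi$. The values of an element of $\Ind_Q^S\sigma_1$ lie in a finitely generated subrepresentation, so by minimality $\sigma_1$ is finitely generated. Let $\sigma_2$ be a maximal proper subrepresentation of $\sigma_1$. Then $\Ind_Q^S\sigma_2$ maps to zero in $\pi$, and $\pi$ is a quotient of $\Ind_Q^S(\sigma_1/\sigma_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}] By \eqref{trivial} a supersingular representation is infinite dimensional, so $\delta\ge1$. If (b) holds, then every subquotient of $\pi|_J$ has dimension $\delta$ or at most $\delta-2$, so (a) fails.

Suppose that (a) fails. Then $M=\pi^\vee$ lies in $\CC_H$, and it is simple in every $\QQ_J$ by Theorem \ref{dichotomy}. The dual of a proper $J$-subrepresentation of $\pi$ is $M/N$ with $N\neq0$. By Lemma \ref{pure} and (H2), $N$ is not small. So $M/N$ is small, which is (b).

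If $\pi$ and $\pi'$ satisfy (b), then $\dim_k\Hom_{\QQ_J}(\pi'^\vee,\pi^\vee)\le1$ for all $J$ by Lemma \ref{schur}. The last assertion follows from Lemmas \ref{bounded} and \ref{pure}.
\end{proof}

\section{Holonomic representations}\label{hol}

From now on $p>2$, $S=\SL_2(F)$, $d\ge2$, and we take $\delta=d$. Let $\varpi$ be a uniformiser of $F$ and let $B$ be the subgroup of upper triangular matrices in $S$. Following \cite[\S2.1]{zhao}, we take $H$ to be the exponential of the lattice of matrices of trace zero in
$p^2\bigl(\begin{smallmatrix}\varpi\OO_F&\OO_F\\ \varpi\OO_F&\varpi\OO_F\end{smallmatrix}\bigr)$, and we set
$$T:=\exp\Bigl(p^2\OO_F\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix}\Bigr)\subset H.$$
Then $T\cong\Zp^d$, and $T$ lies in a non-split torus. The ring $\Lambda(H)$ carries a weighted filtration, for which $\gr\Lambda(H)$ is a polynomial ring in $3d$ variables. The Casimir ideal $\mathfrak J\subset\gr\Lambda(H)$ is generated by $2d$ explicit quadrics, see \cite{sor} and \cite[\S2.2]{zhao}.

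\begin{defi} An $H$-module $N$ is \emph{holonomic} if $\gr N$ is killed by a power of $\mathfrak J$, for some (equivalently, any) good filtration. A representation of $S$ is holonomic if it is admissible and its dual is holonomic. A representation of $G$ is holonomic if it has a central character and its restriction to $S$ is holonomic.
\end{defi}

Holonomic modules are closed under subquotients and extensions, see the proof of \cite[Lem.~2.1]{dllm}. Sorgdrager \cite{thesis} has shown that the Hecke eigenspaces in the mod $p$ completed cohomology of Shimura curves and of definite quaternion algebras are holonomic, when the global Galois representation is absolutely irreducible; see the introduction of \cite{dllm}. For unramified $F$ and generic Galois representations the condition goes back to \cite{bhhms}. The only property of $\mathfrak J$ that we need is the following.

\begin{thm}[{Zhao, \cite[Thm.~1.1]{zhao}}]\label{zhaothm} Let $N$ be a holonomic $H$-module which is infinite dimensional over $k$. Then $N$ is a finitely generated faithful $k[[T]]$-module, and $\delta(N)=d$.
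\end{thm}

\begin{cor}\label{holgap} Let $M$ be a holonomic $H$-module. For all $J$, every $J$-subquotient of $M$ is finite dimensional or has dimension $d$. In particular $M$ lies in $\C C_H$, and its small subquotients are exactly the finite dimensional ones.
\end{cor}
\begin{proof} Let $N$ be a $J$-subquotient of $M$. Then $\Lambda(H)\otimes_{\Lambda(J)}N$ is a subquotient of $\Lambda(H)\otimes_{\Lambda(J)}M\cong k[H/J]\otimes_kM$. Since $H$ is pro-$p$, the last module is a successive extension of copies of $M$. So $\Lambda(H)\otimes_{\Lambda(J)}N$ is holonomic, and Theorem \ref{zhaothm} applies to it. It remains to note that $0<d-1<d$.
\end{proof}

\begin{cor}\label{simple} Let $\pi$ be an irreducible holonomic supersingular representation of $S$. Then $\pi^\vee$ is simple in $\QQ_J$ for all $J$, and every proper $J$-subrepresentation of $\pi$ is finite dimensional.
\end{cor}
\begin{proof} Combine Corollary \ref{holgap} with Theorems \ref{dichotomy} and \ref{B}.
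\end{proof}

A holonomic representation $\tau$ of $S$ has finite length; we repeat the argument of \cite{dllm}. The space $\tau^S$ is finite dimensional, and by \eqref{trivial} the quotient $\tau/\tau^S$ has no non-zero finite dimensional subrepresentation. If this quotient is non-zero then, being artinian, it has an infinite dimensional irreducible subrepresentation. We conclude by induction on the length of $\tau^\vee$ in $\QQ_H$.

\section{Non-supersingular representations}

In contrast with Corollary \ref{simple}, a principal series representation breaks up into more and more direct summands as $J$ shrinks. This keeps it apart from the supersingular representations.

\begin{prop}\label{ps} Let $\pi$ and $\tau$ be irreducible holonomic representations of $S$. Suppose that $\pi$ is supersingular and $\tau$ is not. Then for no $J$ is $\pi^\vee$ a subquotient of $\tau^\vee$ in $\QQ_J$.
\end{prop}
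\begin{proof} Let $\chi$ be a character such that $\tau$ is a subquotient of $I:=\Ind_B^S\chi$. No element $t\neq1$ of $T$ has an eigenvector in $F^2$, so $T$ acts freely on $B\backslash S=\mathbb P^1(F)$. Both have dimension $d$, and so the orbits of every open subgroup of $T$ are open.

Fix a proper open subgroup $T'$ of $T$. Then $I=\bigoplus_XI_X$, where $X$ runs over the finitely many $T'$-orbits and $I_X$ consists of the functions supported on $X$. As a representation of $T'$ we have $I_X\cong C^\infty(T',k)$, so $I_X^\vee$ is free of rank one over $k[[T']]$.

Choose $J'\subseteq J$ which preserves each $X$, and set $T'':=T'\cap J'$. The rank over $k[[T'']]$ is additive and vanishes on finite dimensional modules. The rank of $I_X^\vee$ is $[T':T'']$. By Theorem \ref{zhaothm} the rank of $\pi^\vee$ is at least $[T:T'']$, which is larger.

Now $\tau^\vee$ has a filtration by $J'$-submodules whose successive quotients are subquotients of the $I_X^\vee$. By Corollary \ref{simple}, $\pi^\vee$ is simple in $\QQ_{J'}$. If it were a subquotient of $\tau^\vee$ in $\QQ_{J}$, then it would be a subquotient in $\QQ_{J'}$ of one of these successive quotients. The ranks show that this is impossible.
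\end{proof}

\section{Main result}

\begin{lem}\label{key} Let $\pi$ and $\tau$ be holonomic representations of $S$, with $\pi$ irreducible and supersingular. For all $J$, the dimensions of $\Hom_{\QQ_J}(\tau^\vee,\pi^\vee)$ and $\Hom_{\QQ_J}(\pi^\vee,\tau^\vee)$ are at most the length of $\tau$.
\end{lem}
\begin{proof} By Corollary \ref{simple} and Lemma \ref{schur}, both dimensions are bounded by the multiplicity of the simple object $\pi^\vee$ in $\tau^\vee$. A supersingular constituent of $\tau$ contributes at most $1$ to this multiplicity, by Corollary \ref{simple}. The other constituents contribute nothing, by Proposition \ref{ps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}] Part (i) is Corollary \ref{simple}. Part (ii) follows from Lemmas \ref{key} and \ref{bounded}, since $\eta_{\pi^\vee}$ is injective. The kernel of $\eta_{\tau^\vee}$ is dual to a finite dimensional quotient of $\tau$. So if $\tau$ has no non-zero such quotient, then the same lemmas give $\Hom_J(\tau,\pi)=\Hom_S(\tau,\pi)$.

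Let $0\rightarrow\tau\rightarrow E\rightarrow\pi\rightarrow0$ be an extension of smooth representations of $S$ which splits on $J$. Then $E$ is holonomic, and by (ii) a $J$-equivariant section $\pi\rightarrow E$ is $S$-equivariant. This proves (iii). Let $0\rightarrow\pi\rightarrow E\rightarrow\tau\rightarrow0$ be an extension which splits on $J$. If $\tau$ has no non-zero finite dimensional quotient then neither has $E$, and so a $J$-equivariant retraction $E\rightarrow\pi$ is $S$-equivariant.
\end{proof}

We now allow more general coefficients. Let $A$ be an artinian local ring with residue field $k$ and maximal ideal $\MM_A$. We say that a smooth $A[S]$-module is \emph{of supersingular type} if it has finite length and its irreducible subquotients are holonomic and supersingular. Such a module is artinian over $A[J]$. So each $A[J]$-submodule $V$ has a smallest submodule $V^\circ$ such that $V/V^\circ$ has finite length over $A$. The module $V^\circ$ has no non-zero quotient of finite length.

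\begin{prop}\label{artin} Let $E$ and $E'$ be $A[S]$-modules of supersingular type.
\begin{itemize}
\item[(i)] Every $A[J]$-linear map $E\rightarrow E'$ is $S$-equivariant.
\item[(ii)] If $V$ is an $A[J]$-submodule of $E$, then $V^\circ$ is $S$-stable.
\end{itemize}
In particular, two deformations to $A$ of an irreducible holonomic supersingular representation of $S$ are isomorphic as soon as their restrictions to $J$ are.
\end{prop}
\begin{proof} (i) By Theorem \ref{A}(ii) and d\'evissage, the length of the $A$-module $\Hom_{A[J]}(E,E')$ is at most the product of the lengths of $E$ and $E'$. So the union of these modules over all $J$ has finite length, and \eqref{trivial} applies.

(ii) We argue by induction on the length of $E$, and may assume that $V=V^\circ\neq0$. Let $(E_i)$ be a composition series of $E$ as an $A[S]$-module. Let $i$ be minimal such that $V\cap E_i$ has infinite length over $A$, and set $W:=(V\cap E_i)^\circ$ and $\pi:=E_i/E_{i-1}$. The map $W\rightarrow\pi$ has a kernel of finite length, and it is surjective by Theorem \ref{A}(i). For $a\in\MM_A$ the module $aW\subseteq V\cap E_{i-1}$ is a quotient of $W$ of finite length, so it is zero. Hence $W$ lies in the holonomic representation $\tau:=E[\MM_A]$.

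The injection $\pi^\vee\rightarrow W^\vee$ has finite dimensional cokernel, so it induces an isomorphism $(\pi^\vee)^\sharp\cong(W^\vee)^\sharp$. Moreover, $W^\vee$ has no non-zero finite dimensional submodule, so it embeds into $(W^\vee)^\sharp$. By Lemmas \ref{key} and \ref{bounded} the composite
$$\tau^\vee\twoheadrightarrow W^\vee\hookrightarrow(\pi^\vee)^\sharp$$
is $S$-equivariant. Its kernel is the annihilator of $W$, and so $W$ is $S$-stable. Now apply the induction hypothesis to $V/W\subseteq E/W$.
\end{proof}

We return to $G=\GL_2(F)$, with centre $Z$. As in \cite{ext}, we write $\Ext^1_{G,\zeta}$ for extensions with central character $\zeta$.

\begin{cor}\label{GL2} Let $\pi$ and $\tau$ be holonomic representations of $G$, with $\pi$ irreducible and supersingular with central character $\zeta$. Let $J$ be any compact open subgroup of $G$.
\begin{itemize}
\item[(i)] Every $J$-subrepresentation of $\pi$ is the sum of an $S$-subrepresentation and a finite dimensional subspace.
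\item[(ii)] If $\tau$ is irreducible and $\Hom_J(\pi,\tau)\neq0$, then $\tau\cong\pi\otimes\psi\circ\det$ for a smooth character $\psi$ of $F^\times$.
\item[(iii)] If $\tau$ has central character $\zeta$, then $\Ext^1_{G,\zeta}(\pi,\tau)\rightarrow\Ext^1_J(\pi,\tau)$ is injective. If moreover $\tau$ is irreducible and is not a character, then $\Ext^1_{G,\zeta}(\tau,\pi)\rightarrow\Ext^1_J(\tau,\pi)$ is injective.
\end{itemize}
\end{cor}
\begin{proof} The normal subgroup $ZS$ has index $4$ in $G$, so $\pi|_S$ is a finite direct sum of irreducible representations. They are supersingular. Indeed, if one of them were a subquotient of $\Ind_B^S\chi$, then $\pi$ would be a subquotient of $\Ind_{ZB}^G\zeta\chi$, which is a direct sum of principal series representations of $G$.

Part (i) now follows from Proposition \ref{artin}(ii), applied to $J\cap H$. In (ii), Theorem \ref{A} shows that the finite dimensional space $\Hom_S(\pi,\tau)$ is non-zero. The abelian group $G/S$ acts on it, and an eigenvector gives the required isomorphism. In (iii), an extension which splits on $J$ splits on $S$ by Theorem \ref{A}, and hence on $ZS$. Since $p>2$, we may average the splitting over $G/ZS$.
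\end{proof}

\begin{remar}\label{hu}\normalfont Let $\pi$ be as in Corollary \ref{GL2}. Let $I$ be the Iwahori subgroup of $G$, $I_1$ its pro-$p$ radical, $U$ the group of upper triangular unipotent matrices and $t:=\bigl(\begin{smallmatrix}\varpi&0\\0&1\end{smallmatrix}\bigr)$. Let $M$ be the span of the translates of $\pi^{I_1}$ by the semi-group generated by $t$ and $I\cap U$. For $F=\Qp$ this is the space in \cite[Thm.~1.2]{ext}. For $F\neq\Qp$ we get $M=\pi$, in accordance with Hu's theorem in \cite[App.~A]{zhao}.

Indeed, $M$ is stable under $I$, by the proof of \cite[Lem.~4.6]{ext}. If $M$ were finite dimensional then $tM=M$, so $U$ would act trivially on $M$. But a smooth vector fixed by $U$ is fixed by $S$. So $M$ is infinite dimensional, and by Corollary \ref{GL2}(i) the largest $S$-subrepresentation $V$ of $M$ is non-zero. It is stable under $Z$ and $I$, and $tV\subseteq V$. Since $V$ has finite length we get $tV=V$. So $V$ is $G$-stable, and $V=\pi$.
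\end{remar}

\appendix
\section{Banach space representations}

We keep the assumptions $p>2$ and $F\neq\Qp$. Let $L$ be a finite extension of $\Qp$, with ring of integers $\OO$ and uniformiser $\varpi_L$, and fix an embedding of its residue field into $k$. Let $\Pi$ be an admissible unitary $L$-Banach space representation of $S$, with an $S$-invariant open bounded lattice $\Pi^0$. We say that $\Pi$ is \emph{residually supersingular} if $\Pi^0\otimes_\OO k$ is of supersingular type.

Suppose that $\Pi$ comes from a representation of $G$ with a central character, whose locally analytic vectors have an infinitesimal character. Then $\Pi^0\otimes_\OO k$ is holonomic by \cite{sor}, see \cite[\S1]{zhao}. So in this case we only ask that the irreducible subquotients of the reduction be supersingular.

\begin{thm} Let $\Pi$ and $\Pi'$ be residually supersingular, and let $J$ be any compact open subgroup of $S$.
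\begin{itemize}
\item[(i)] Every continuous $J$-equivariant linear map $\Pi\rightarrow\Pi'$ is $S$-equivariant.
\item[(ii)] If $\Pi$ is topologically irreducible, then every proper closed $J$-subrepresentation of $\Pi$ is finite dimensional.
\end{itemize}
\end{thm}
\begin{proof} We may assume that $J\subseteq H$. Let $\breve\OO$ be the completion of the maximal unramified extension of $\OO$, and set $A_m:=\breve\OO/\varpi_L^m$. Then $\Pi^0\otimes_\OO A_m$ is of supersingular type, and $A_m$ is faithfully flat over $\OO/\varpi_L^m$.

(i) After scaling, the map sends $\Pi^0$ into $\Pi'^0$. By Proposition \ref{artin}(i) it is $S$-equivariant modulo $\varpi_L^m$ for all $m$.

(ii) Let $V$ be an infinite dimensional closed $J$-subrepresentation. Set $V^0:=V\cap\Pi^0$ and $V_m:=V^0/\varpi_L^mV^0\subseteq\Pi^0/\varpi_L^m\Pi^0$. Since $V_m$ is artinian, it has a smallest $\OO[J]$-submodule $W_m$ of finite index. The maps $W_{m+1}\rightarrow W_m$ are surjective, and $W_1\neq0$ since $V_1$ is infinite.

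The $J$-coinvariants of $W_m$ vanish, and hence so do those of $W_m\otimes_\OO A_m$. Since $J$ is pro-$p$, the latter module has no non-zero quotient of finite length. By Proposition \ref{artin}(ii) it is $S$-stable, and so $W_m$ is $S$-stable. Thus $\varprojlim W_m$ is a non-zero $S$-stable submodule of $V^0$. Its closed linear span is $\Pi$, and it is contained in $V$.
\end{proof}

\end{document}
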